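\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vark}{\varkappa}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A short proof of the Wolff potential estimate\\ for degenerate quasi-linear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the pointwise Wolff potential estimate of Liskevich, Skrypnik and Sobol for parabolic equations of $p$-Laplace type with measure data. All truncation levels are written down in advance, and the estimate follows by induction from a single inequality on the unit cylinder.
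\end{abstract}

\section{Introduction and main results}

This note concerns the parabolic counterpart of the theorem of Kilpel\"ainen and Mal\'y \cite{KM}, which bounds a solution of an elliptic equation of $p$-Laplace type by the Wolff potential of its measure datum. Other proofs of the elliptic theorem were found by Trudinger and Wang \cite{TW} and by Korte and Kuusi \cite{KK}. Parabolic potential estimates are due to Duzaar and Mingione \cite{DM} for $p=2$, and to Liskevich, Skrypnik and Sobol \cite{LSS1} for $p>2$. The method of \cite{LSS1} was later streamlined and carried over to time-dependent measures in \cite{LSS2}, and it was adapted to singular equations in \cite{LS}. Our aim is to prove the theorem of \cite{LSS1} by a simpler argument.

Fix $p>2$, a domain $\Omega\subset\R^n$, a number $T>0$ and a non-negative Radon measure $\mu$ on $\Omega$. We study the equation
\begin{equation}\label{eq}
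u_t-\dv\A(x,t,u,\nabla u)=\mu\quad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
where the Carath\'eodory vector field $\A$ satisfies, for some $c_1,c_2>0$,
\begin{equation}\label{str}
\A(x,t,u,\zeta)\cdot\zeta\ge c_1|\zeta|^p,\qquad |\A(x,t,u,\zeta)|\le c_2|\zeta|^{p-1},\qquad\zeta\in\R^n.
\end{equation}
The prototype is $u_t-\Delta_pu=\mu$.

By a weak solution of \eqref{eq} we mean a function $u\in C([0,T];L^2_{loc}(\Omega))\cap L^p_{loc}(0,T;W^{1,p}_{loc}(\Omega))$ such that
\[
\iint_{\Omega_T}\bigl\{-u\varphi_t+\A(x,t,u,\nabla u)\cdot\nabla\varphi\bigr\}\,dx\,dt=\iint_{\Omega_T}\varphi\,\mu(dx)\,dt
\qquad\text{for all }\varphi\in C_0^\infty(\Omega_T).
\]
Every weak solution in the sense of \cite{LSS1} has this property. By the theorems of Lebesgue and Fubini, almost every $(y,s)\in\Omega_T$ satisfies
\begin{equation}\label{leb}
u(y,s)=\lim_{r\to0}\frac1{|B_r|}\int_{B_r(y)}u(x,s)\,dx.
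\end{equation}

The truncated Wolff potential of $\mu$ is
\[
W^\mu_p(y,R)=\int_0^R\left(\frac{\mu(B_r(y))}{r^{n-p}}\right)^{\frac1{p-1}}\frac{dr}r.
\]
The letter $\gamma$ denotes positive constants, not always the same, determined by $n,p,c_1,c_2$ and the parameter $\lambda$ below.

\begin{theorem}\label{main}
Let $u$ be a weak solution of \eqref{eq} and let $\lambda\in(0,\frac1n]$. At every point $(y,s)$ satisfying \eqref{leb}, hence almost everywhere in $\Omega_T$, and for every $\rho\in(0,1)$ with $B_{2\rho}(y)\times(s-4\rho^2,s+4\rho^2)\subset\Omega_T$,
\begin{equation}\label{est}
u(y,s)\le\gamma\left\{\left(\frac1{\rho^{n+p}}\iint_{B_\rho(y)\times(s-\rho^p,s)}u_+^{(1+\lambda)(p-1)}dx\,dt\right)^{\frac1{1+\lambda(p-1)}}+1+W^\mu_p(y,2\rho)\right\}.
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{LSS1}, where the integral is taken over the larger cylinder $B_\rho(y)\times(s-\rho^p,s+\rho^p)$. Only the inequality $u_t-\dv\A\le\mu$ will be used, so for a signed measure \eqref{est} holds with $\mu_+$ in place of $\mu$.

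The proofs in \cite{LSS1,LSS2} follow the scheme of \cite{KM}. The increment $\delta_j$ between two consecutive truncation levels is defined implicitly, by a stopping rule for the sum of a space-time integral and a supremum in time. Most of the work then goes into showing that $\delta_j$ is at most $\frac12\delta_{j-1}$ plus, essentially, the $j$-th dyadic term of the potential.

We take this recursion as the \emph{definition} of $\delta_j$, and check by induction that one integral stays small. No stopping rule or case distinction is needed, and the first scale requires no separate energy estimate. Moreover, the induction step only concerns values of $u$ well above the current level. This removes the splitting of the level sets in \cite{LSS1} and its $\eps$-counterpart in \cite{LSS2}, and lets us work with pure powers of $u$. Finally, the value $u(y,s)$ is recovered from averages over balls at the fixed time $s$, so no differentiation theorem for cylinders is required.

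The ingredients themselves are not new. Gaining a power of the energy by raising the level is De Giorgi's idea \cite{DG}, and the intrinsic cylinders are DiBenedetto's \cite{DiB}. The bounded test function, its combination with the Gagliardo--Nirenberg inequality, and the integral that we iterate come, up to small changes, from \cite{KM,LSS1,LSS2}. Replacing a sequence by a slowly decaying majorant with a comparable sum is also a familiar device: compare the frequency envelopes of \cite{Tao} and the regularized increments used for the Wiener criterion in \cite{AP}.

The proof occupies the next section. Apart from basic facts on Sobolev functions, it quotes only the embedding \eqref{GN}.

\section{Proof of Theorem~\ref{main}}

Put
\[
q=(1+\lambda)(p-1),\qquad Q=B_1\times(-1,0),\qquad Q'=B_{1/2}\times(-\tfrac14,0),
\]
where the balls are centred at the origin. We use the Gagliardo--Nirenberg inequality integrated in time \cite[Chapter~I, Proposition~3.1]{DiB}: if $m\ge1$ and $w\in L^\infty(-1,0;L^m(B_1))\cap L^p(-1,0;W_0^{1,p}(B_1))$, then
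\begin{equation}\label{GN}
\iint_Q|w|^{p+\frac{pm}n}dx\,dt\le C(n,p,m)\left(\esssup_{-1<t<0}\int_{B_1}|w|^m dx\right)^{\frac pn}\iint_Q|\nabla w|^p dx\,dt.
\end{equation}
The equation enters through the following integral estimates.

\begin{lemma}\label{unit}
Let $v$ be a weak solution, in a cylinder containing $\overline Q$, of an equation of the form \eqref{eq}, \eqref{str} with right hand side $\nu$. Set $E=\iint_Qv_+^q\,dx\,dt+\nu(B_1)$. Then
\begin{equation}\label{gain}
\int_{B_{1/2}}(v(x,0)-3)_+\,dx\le\gamma E,\qquad \iint_{Q'}(v-3)_+^q\,dx\,dt\le\gamma E^{1+\frac pn}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\xi\in C_0^\infty(B_{3/4}\times(-1,1))$ with $0\le\xi\le1$ and $\xi=1$ on $Q'$. Let
\[
g(z)=1-\max\{z,1\}^{-\lambda},\qquad G(z)=\int_0^zg(\sigma)\,d\sigma.
\]
The function $g$ is Lipschitz and non-decreasing, vanishes for $z\le1$, and takes values in $[0,1]$. Hence $0\le G(z)\le z_+^q$ for all $z$, and by convexity $G(z)\ge\frac12G(2)z>0$ for $z\ge2$.

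Write $\mathbf a=\A(x,t,v,\nabla v)$. Testing the equation with $g(v)\xi^p$ gives, for every $\tau\in(-1,0]$,
\begin{equation}\label{test}
\int_{B_1\times\{\tau\}}G(v)\xi^p dx+\int_{-1}^\tau\!\int_{B_1}\mathbf a\cdot\nabla\bigl(g(v)\xi^p\bigr)dx\,dt
\le\iint_QG(v)\,|(\xi^p)_t|\,dx\,dt+\nu(B_1).
\end{equation}
To justify this, mollify the equation in $(x,t)$ to get $\partial_tv_\eps-\dv\mathbf a_\eps=\nu_\eps$ on $\overline Q$. Multiply by $g(v_\eps)\xi^p$ and integrate by parts. Since $0\le g(v_\eps)\xi^p\le1$ and $\int_{B_{3/4}}\nu_\eps\,dx\le\nu(B_1)$ for small $\eps$, we obtain \eqref{test} for $v_\eps$ and $\mathbf a_\eps$. We may let $\eps\to0$ because $v_\eps\to v$ in $C([-1,0];L^2(B_1))$ and $\mathbf a_\eps\to\mathbf a$ in $L^{p/(p-1)}(Q)$, while $\nabla(g(v_\eps)\xi^p)$ is bounded in $L^p(Q)$ and so converges weakly to $\nabla(g(v)\xi^p)$.

The right hand side of \eqref{test} is at most $\gamma E$. The second integrand on the left vanishes almost everywhere on $\{v\le1\}$. On $\{v>1\}$, \eqref{str} and Young's inequality give
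\[
\mathbf a\cdot\nabla\bigl(g(v)\xi^p\bigr)\ge c_1\lambda\,v^{-1-\lambda}|\nabla v|^p\xi^p-\gamma|\nabla v|^{p-1}\xi^{p-1}
\ge\frac{c_1\lambda}2\,v^{-1-\lambda}|\nabla v|^p\xi^p-\gamma v^q.
\]
Therefore
\begin{equation}\label{energy}
\sup_{-1<\tau\le0}\int_{B_1\cap\{v(\cdot,\tau)>2\}}(v\xi^p)(x,\tau)\,dx+\iint_{Q\cap\{v>1\}}v^{-1-\lambda}|\nabla v|^p\xi^p dx\,dt\le\gamma E.
\end{equation}
Taking $\tau=0$ proves the first inequality in \eqref{gain}.

For the second, let $b=(p-1-\lambda)/p$, which lies in $(0,1)$ since $\lambda\le1<p-1$, and set
\[
w=(v_+^b-2^b)_+\,\xi^p.
\]
Both $w$ and $\nabla w$ vanish almost everywhere on $\{v\le2\}$. On $\{v>2\}$, because $(b-1)p=-1-\lambda$ and $bp<q$,
\[
w^{1/b}\le v\xi^p,\qquad|\nabla w|^p\le\gamma v^{-1-\lambda}|\nabla v|^p\xi^p+\gamma v^q.
\]
Thus \eqref{energy} and \eqref{GN} with $m=1/b$ yield
\[
\iint_Qw^{p+\frac p{bn}}dx\,dt\le\gamma E^{1+\frac pn}.
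\]
On $Q'\cap\{v>3\}$ we have $w\ge(1-(2/3)^b)v^b$. Also $bp+\frac pn-q=p(\frac1n-\lambda)\ge0$. Hence on this set $v^q\le v^{bp+\frac pn}\le\gamma w^{p+\frac p{bn}}$, and the second inequality in \eqref{gain} follows.
\end{proof}

Now fix $(y,s)$ and $\rho$ as in the theorem. For $r,\delta>0$ and $l\in\R$ define
\[
Q_r^{(\delta)}=B_r(y)\times(s-\delta^{2-p}r^p,s),\qquad
Y(r,l,\delta)=\frac{\delta^{p-2}}{r^{n+p}}\iint_{Q_r^{(\delta)}}\left(\frac{u-l}\delta\right)_+^q dx\,dt.
\]
Since $q>p-2>0$, both $Q_r^{(\delta)}$ and $Y(r,l,\delta)$ are non-increasing in $\delta$. The next lemma is Lemma~\ref{unit} after a change of variables.

\begin{lemma}\label{step}
There is $\vark\in(0,1]$, depending only on $n,p,c_1,c_2,\lambda$, with the following property. If $Q_r^{(\delta)}\Subset\Omega_T$ and
\begin{equation}\label{hyp}
Y(r,l,\delta)\le\vark,\qquad r^{p-n}\mu(B_r(y))\le\vark\,\delta^{p-1},
\end{equation}
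then
\begin{equation}\label{concl}
Y\bigl(\tfrac r2,\,l+3\delta,\,\tfrac\delta2\bigr)\le\vark,\qquad\frac1{|B_{r/2}|}\int_{B_{r/2}(y)}u(x,s)\,dx\le l+\gamma\delta.
\end{equation}
\end{lemma}

\begin{proof}
The map $(x,t)\mapsto(y+rx,\,s+\delta^{2-p}r^pt)$ takes $Q$ onto $Q_r^{(\delta)}$ and $Q'$ onto $Q_{r/2}^{(\delta/2)}$. The function
\[
v(x,t)=\frac{u(y+rx,\,s+\delta^{2-p}r^pt)-l}\delta
\]
solves an equation of the form \eqref{eq}, with the vector field $(r/\delta)^{p-1}\A(y+rx,s+\delta^{2-p}r^pt,l+\delta v,\delta\zeta/r)$ and the measure $\nu(F)=\delta^{1-p}r^{p-n}\mu(y+rF)$. This field satisfies \eqref{str} with the same constants. Since $\iint_Qv_+^q\,dx\,dt=Y(r,l,\delta)$, the assumptions \eqref{hyp} give $E\le2\vark$. By Lemma~\ref{unit},
\[
Y\bigl(\tfrac r2,\,l+3\delta,\,\tfrac\delta2\bigr)=2^{q+n+2}\iint_{Q'}(v-3)_+^q\,dx\,dt\le\gamma_1\vark^{1+\frac pn},
\]
where $\gamma_1\ge1$ does not depend on $\vark$. The choice $\vark=\gamma_1^{-n/p}$ gives the first inequality in \eqref{concl}. The second follows by averaging $l+\delta v\le l+3\delta+\delta(v-3)_+$ over $B_{1/2}\times\{0\}$ and using the first inequality in \eqref{gain}.
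\end{proof}

To finish the proof of Theorem~\ref{main}, we may assume that the right hand side of \eqref{est} is finite. For $j\ge0$ let $\rho_j=2^{-j}\rho$ and
\[
\omega_j=\left(\frac{\mu(B_{\rho_j}(y))}{\vark\,\rho_j^{n-p}}\right)^{\frac1{p-1}},\qquad
M=\left(\frac1{\vark\,\rho^{n+p}}\iint_{Q_\rho^{(1)}}u_+^q\,dx\,dt\right)^{\frac1{1+\lambda(p-1)}}.
\]
Define the increments and the levels by
\begin{equation}\label{levels}
\delta_0=1+M+\omega_0,\qquad\delta_{j+1}=\tfrac12\delta_j+\omega_{j+1},\qquad l_0=0,\qquad l_{j+1}=l_j+3\delta_j.
\end{equation}
As $\delta_0\ge1$ and $\delta_{j+1}\ge\frac12\delta_j$, the cylinders $Q_{\rho_j}^{(\delta_j)}$ are nested and lie in $Q_\rho^{(1)}\Subset\Omega_T$.

We claim that \eqref{hyp} holds with $(r,l,\delta)=(\rho_j,l_j,\delta_j)$ for every $j$. The second condition is just $\delta_j\ge\omega_j$. The first holds for $j=0$, since $q-p+2=1+\lambda(p-1)$ and so
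\[
Y(\rho,0,\delta_0)\le\vark\,(M/\delta_0)^{1+\lambda(p-1)}\le\vark.
\]
If it holds for some $j$, then the monotonicity in $\delta$ and Lemma~\ref{step} give
\[
Y(\rho_{j+1},l_{j+1},\delta_{j+1})\le Y\bigl(\tfrac12\rho_j,\,l_j+3\delta_j,\,\tfrac12\delta_j\bigr)\le\vark.
\]
This proves the claim.

The second inequality in \eqref{concl} is therefore available at every scale. By \eqref{levels} we have $\delta_j=2^{-j}(1+M)+\sum_{i=0}^j2^{i-j}\omega_i$, and hence
\begin{equation}\label{final}
\frac1{|B_{\rho_{j+1}}|}\int_{B_{\rho_{j+1}}(y)}u(x,s)\,dx\le l_j+\gamma\delta_j\le\gamma\sum_{i=0}^\infty\delta_i=2\gamma\Bigl(1+M+\sum_{i=0}^\infty\omega_i\Bigr).
\end{equation}
For $\rho_i<r<2\rho_i$ one has $\rho_i^{p-n}\mu(B_{\rho_i}(y))\le2^nr^{p-n}\mu(B_r(y))$. Raising this to the power $\frac1{p-1}$, integrating against $dr/r$ and summing over $i$, we get $\sum_i\omega_i\le\gamma W^\mu_p(y,2\rho)$. Letting $j\to\infty$ in \eqref{final} and using \eqref{leb} gives \eqref{est}.\qed

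\end{document}
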